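\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{itemsep=1pt}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\est}{\widehat{\Delta}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Optimal Distributed Approximation of Directed Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds of the $\CONGEST$ model are needed to approximate the \emph{diameter} of an unweighted directed graph within a constant ratio $\rho$. On networks of small undirected diameter $D$, the answer was known to be $\tTh(n)$ for $\rho<3/2$ and $\tTh(\sqrt n)$ for $\rho\ge2$. Ancona, Censor-Hillel, Dalirrooyfard, Efron, and Vassilevska Williams (OPODIS 2020) left the range in between open. We resolve the entire range with matching upper and lower bounds. For $D\le n^{1/7}$, with the customary additive error of one and up to $n^{o(1)}$ factors, the randomized round complexity is
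\[
n^{2/3}\ \text{ for }\rho=\tfrac32,\qquad
n^{3/5}\ \text{ for }\tfrac32<\rho<\tfrac74,\qquad
n^{4/7}\ \text{ for }\tfrac74\le\rho<2.
\]
The lower bounds are unconditional and hold for $D=O(\log n)$. For $\rho=3/2$, we obtain the tight bound $\tTh(n^{2/3}+D)$ with no restriction on $D$.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the \emph{directed diameter} problem. The input is an unweighted directed graph $G=(V,E)$ on $n$ vertices, and the task is to estimate $\Delta=\max_{u,v}d(u,v)$, its largest shortest-path distance. We work in the $\CONGEST$ model~\cite{Pel00}, in which the vertices exchange $O(\log n)$-bit messages in synchronous rounds over the underlying undirected graph. The diameter of that undirected graph is denoted by $D$. It can be much smaller than $\Delta$.

Most global graph problems of known complexity take $\tTh(D)$, $\tTh(\sqrt n+D)$, or $\tTh(n)$ rounds. Chang, Chen, Dey, Mishra, Nguyen, and Sanchez~\cite{CCD25} found an exception: replacement paths in unweighted directed graphs take $\tTh(n^{2/3}+D)$ rounds. Their lower bound, which concerns exact distances, pushes the framework of Das Sarma et al.~\cite{DHK12} beyond $\sqrt n$, and they asked for further problems on which this can be done. Approximate minimum weight cycle has since been shown to be one~\cite{CCD26,CLM26}.

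For the diameter, the two extremes are understood. Any constant ratio below $3/2$ requires $\tOm(n)$ rounds, even in undirected graphs~\cite{ACK16}. Ratio $2$ is achieved by computing the distances from and to one vertex, and in directed graphs every finite ratio requires $\tOm(\sqrt n+D)$ rounds~\cite{ACD20}. In their systematic study of distributed distance approximation, Ancona et al.~\cite{ACD20} showed that for directed \emph{radius} the $\tOm(n)$ bound persists for all ratios below $2$. For directed \emph{diameter}, they left open the ratios between $3/2$ and $2$. To our knowledge, no lower bound above $\tOm(\sqrt n+D)$ has been published for this range. The best upper bound we know of is $\tO(n^{3/4}+D)$, obtained by implementing the sequential algorithm of~\cite{RV13} with the multi-source BFS of~\cite{MR24}. This leaves two questions.

\begin{description}
\item[(Q1)] What is the round complexity of approximating the directed diameter within a ratio in $[3/2,2)$?
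\item[(Q2)] In undirected graphs, ratio $2-2^{-k}$ costs only $\tO(n^{1/(k+1)}+D)$ rounds~\cite{CGR16,ACD20}. Is there a similar tradeoff in directed graphs, with an exponent that tends to $1/2$ as the ratio tends to $2$?
\end{description}

\subsection{Our Contribution}

We answer (Q1) for every ratio on networks of small diameter, and we answer (Q2) in the negative. A \emph{$\rho$-approximation} is a number $\est$ with $\Delta/\rho-1\le\est\le\Delta$.

\begin{theorem}[Classification]\label{thm:main}
For every constant $\rho\ge1$, the randomized round complexity of computing a $\rho$-approximation of the directed diameter on graphs with $D\le n^{1/7}$ is $n^{e(\rho)\pm o(1)}$, where
\[
e(\rho)=\begin{cases}
1&\text{if }\rho<3/2,\\
2/3&\text{if }\rho=3/2,\\
3/5&\text{if }3/2<\rho<7/4,\\
4/7&\text{if }7/4\le\rho<2,\\
1/2&\text{if }\rho\ge2.
\end{cases}
\]
\end{theorem}

The first and last cases were known, as we recall in Section~\ref{sec:prelim}. The other three follow from the next two theorems.

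\begin{theorem}[Upper bounds]\label{thm:UB}
With high probability, a $\rho$-approximation of the directed diameter can be computed in
\begin{enumerate}[label=(\alph*)]
\item $\tO(n^{2/3}+D)$ rounds for $\rho=3/2$;
\item $\tO(n^{3/5}+n^{2/5}D)$ rounds for every constant $\rho>3/2$;
\item $\tO(n^{4/7}+n^{3/7}D)$ rounds for $\rho=7/4$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:LB}
Even on strongly connected graphs with $D=O(\log n)$, computing a $\rho$-approximation of the directed diameter with probability at least $2/3$ requires
\begin{enumerate}[label=(\alph*)]
\item $\Omega(n^{2/3}/\log^2n)$ rounds for $\rho=3/2$;
\item $n^{3/5-o(1)}$ rounds for every constant $\rho<7/4$;
\item $n^{4/7-o(1)}$ rounds for every constant $\rho<2$.
\end{enumerate}
\end{theorem}

Together with the trivial $\Omega(D)$ bound, part (a) of these theorems shows that ratio $3/2$ costs $\tTh(n^{2/3}+D)$ rounds, the same as replacement paths. This exponent occurs at a single ratio: every smaller constant is polynomially harder, and every larger one is polynomially easier. Part (c) shows that improving on ratio $2$ by any constant costs as much as improving it all the way to $7/4$. Table~\ref{tab:main} compares the results with earlier work.

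\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}
\hline
&\multicolumn{2}{c|}{\textbf{Upper bounds}}&\multicolumn{2}{c|}{\textbf{Lower bounds}}\\
\textbf{Ratio}&Previous~\cite{RV13,MR24}&Theorem~\ref{thm:UB}&Previous~\cite{ACD20}&Theorem~\ref{thm:LB}\\\hline
$\rho=3/2$&$\tO(n^{3/4})$&$\tO(n^{2/3})$&$\tOm(n^{1/2})$&$\tOm(n^{2/3})$\\\hline
$3/2<\rho<7/4$&$\tO(n^{3/4})$&$\tO(n^{3/5})$&$\tOm(n^{1/2})$&$n^{3/5-o(1)}$\\\hline
$7/4\le\rho<2$&$\tO(n^{3/4})$&$\tO(n^{4/7})$&$\tOm(n^{1/2})$&$n^{4/7-o(1)}$\\\hline
\end{tabular}
\caption{Approximating the directed diameter when $D\le n^{1/7}$.}\label{tab:main}
\end{table}

\paragraph{Remark.}
An additive constant is customary in diameter approximation~\cite{RV13,HPRW14,CGR16}. Some such allowance is necessary, since distinguishing diameter $3$ from diameter $5$ takes $\tOm(n)$ rounds~\cite{GKP20}. The proofs of Theorem~\ref{thm:LB}(b,c) apply unchanged to an additive error of $\sqrt n$. We do not claim that the dependence on $D$ in Theorem~\ref{thm:UB}(b,c) is optimal.

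\subsection{Additional Related Work}

Frischknecht, Holzer, and Wattenhofer~\cite{FHW12} proved that the exact diameter of an undirected network requires $\tOm(n)$ rounds. A $3/2$-approximation takes $\tO(\sqrt n+D)$ rounds in undirected graphs~\cite{HPRW14}, and Grossman, Khoury, and Paz~\cite{GKP20} gave polynomial lower bounds for ratios below $11/6$. With edge weights, every constant ratio below $2$ requires $\tOm(n)$ rounds~\cite{HP15}.

In the centralized setting, the $3/2$-approximation is due to Aingworth et al.~\cite{ACIM99} and Roditty and Vassilevska Williams~\cite{RV13}. Abboud, Dalirrooyfard, Li, and Vassilevska Williams~\cite{ADLV23} used fast matrix multiplication to obtain further ratios for directed graphs, starting with $7/4$. Our algorithms adapt the ones in~\cite{RV13,ADLV23}. Dalirrooyfard and Wein~\cite{DW21} and Li~\cite{Li21} proved conditional time lower bounds for all ratios below $2$. Those bounds approach linear time as the ratio approaches $2$.

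The exponents $2/3$, $3/5$, and $4/7$ also occur for approximate minimum weight cycle~\cite{CCD26,CLM26}. There they come from graphs of high girth, and they begin an infinite sequence that tends to $1/2$. For directed diameter, the sequence stops at $4/7$.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the proofs. The algorithms are given in Section~\ref{sec:small} for small $\Delta$ and in Section~\ref{sec:large} for large $\Delta$. Section~\ref{sec:LB} contains the lower bounds, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We use the following notation.
\begin{itemize}
\item $d(u,v)$ is the length of a shortest directed path from $u$ to $v$. For a set $Y$, we put $d(u,Y)=\min_{y\in Y}d(u,y)$ and $d(Y,v)=\min_{y\in Y}d(y,v)$.
\item $[q]=\{1,\dots,q\}$.
\item $\tO$, $\tOm$, and $\tTh$ hide polylogarithmic factors.
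\item \emph{With high probability} means with probability $1-1/\operatorname{poly}(n)$. In sampling probabilities, $c$ is a large constant, and values above $1$ are read as $1$.
\end{itemize}

\paragraph{The $\CONGEST$ model.}
Every vertex initially knows $n$, its own $O(\log n)$-bit identifier, and its incident edges with their directions. In a round, it may send $O(\log n)$ bits along each incident edge, regardless of the direction of the edge. Local computation is free. All vertices must learn the output. We use two standard tools.

\begin{lemma}[Broadcast and aggregation~\cite{Pel00}]\label{lem:agg}
In $O(m+D)$ rounds, all vertices can learn $m$ given $O(\log n)$-bit messages, or the results of $m$ minimum or maximum computations over $O(\log n)$-bit values held by the vertices.
\end{lemma}

\begin{lemma}[Multi-source BFS~\cite{LPP19}; see also~\cite{CCD25}]\label{lem:bfs}
Given $m$ sources in a directed graph and a depth $h$, in $O(m+h)$ rounds every vertex can learn those of its distances from and to the sources that are at most $h$.
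\end{lemma}

\paragraph{Strong connectivity.}
If $G$ is not strongly connected, then $\Delta=\infty$. This can be detected by two reachability computations in $\tO(\sqrt nD^{1/4}+D)$ rounds~\cite{GU15}, which is within each bound of Theorem~\ref{thm:UB}. Our algorithms therefore assume $\Delta<\infty$.

\paragraph{The known cases of Theorem~\ref{thm:main}.}
Lemma~\ref{lem:bfs} yields $\Delta$ exactly in $O(n)$ rounds. Distinguishing diameter $4\ell+2$ from $6\ell+1$ requires $\tOm(n)$ rounds for every constant $\ell$~\cite{ACK16}, which settles $\rho<3/2$. The largest distance from or to a fixed vertex is a $2$-approximation, and it can be found in $\tO(\sqrt n+D)+n^{2/5+o(1)}D^{2/5}$ rounds~\cite{CF23}. With the $\tOm(\sqrt n)$ bound of~\cite{ACD20}, this settles $\rho\ge2$.

\section{Technical Overview}\label{sec:overview}

All three exponents come from one balance. Suppose that a graph consists of $N$ paths of length $n/N$, and that $N^{a}$ bits must be exchanged between their two ends. Sending the bits along the paths takes $n/N$ rounds, and sending them over a shallow spanning tree takes about $N^a$ rounds. The two costs meet at $n^{a/(a+1)}$. We show that $a=2$, $3/2$, and $4/3$ in the three ranges of $\rho$.

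\subsection{Upper Bounds}

The algorithm of~\cite{RV13} runs BFS from $\tO(\sqrt n)$ vertices. In an undirected network each search has depth at most $D$, and the searches can be pipelined. In a directed graph their depth can be close to $n$.

\paragraph{New approach.}
If $\Delta=O(h)$ for a threshold $h$, pipelining still works. Otherwise we sample $N=\tO(n/h)$ landmarks~\cite{UY91} and estimate the largest distance between them, which loses an additive $O(h)$. One search among the landmarks takes $N$ broadcast messages. Ratio $3/2+\epsilon$ needs only $\tO(\sqrt N)$ searches. For ratio $7/4$, the algorithm of~\cite{ADLV23} can be run with $\tO(N^{4/3})$ messages, because local computation replaces its matrix multiplication. We recover the additive loss in this algorithm by allowing two balls to meet across a gap of length $12h$. The lower bound shows that no such repair is possible at ratio $3/2$.

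\subsection{Lower Bounds}

The construction of~\cite{CCD25} stores $N^2$ bits in a bipartite graph behind $N$ long paths. For the diameter there is an additional difficulty: \emph{every} vertex counts, including the inner vertices of the long paths and the vertices added to make $D$ small. Suppose that one bad input bit is to raise the diameter from $K$ to $d(u,v)=K+\gamma$. Then every vertex at distance less than $\gamma$ from $u$ must lose all its paths of length at most $K$ to $v$. A single bit must therefore control many different paths.

\paragraph{New approach.}
For ratio $3/2$ we give a direct construction that uses $N^2$ bits. For larger ratios, Theorem~\ref{thm:UB} rules out so many bits, and we use a different problem. Alice and Bob hold sets $X_i,Y_i\subseteq[q]$ for many \emph{tests} $i$. They must decide whether all the pairs intersect. A test is implemented by $q$ long paths, whose entrances are controlled by Alice and whose exits are controlled by Bob. To save vertices, we let about $q$ tests share the same $q$ paths.

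Sharing creates unwanted connections, since a walk may enter on behalf of one test and leave on behalf of another. To control them, we give each vertex two sets of tests. The first contains the tests $i$ whose source $u_i$ may be close to the vertex, and the second does the same for the targets $v_i$. We isolate three conditions on these sets that suffice for a lower bound, and we satisfy them using graphs that decompose into large induced matchings. The sets need to be coarsened only twice along a path, however close $\gamma$ is to $K$. This is why the exponent does not decay as the ratio approaches $2$.

\section{Small Directed Diameter}\label{sec:small}

The following is a direct implementation of the algorithm of~\cite{RV13}.

\begin{proposition}[Small diameter]\label{prop:small}
For any $h\ge1$, there is an $\tO(\sqrt n+h+D)$-round algorithm that, with high probability, either correctly reports $\Delta>h$ or outputs $\est$ with $(2\Delta-1)/3\le\est\le\Delta$.
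\end{proposition}

\begin{proof}
Run BFS to depth $h$ from and to one vertex. If either search misses a vertex, report $\Delta>h$. Otherwise $\Delta\le2h$, so BFS to depth $2h$ finds all distances from and to its sources.

Sample each vertex into $Y$ with probability $c\log n/\sqrt n$, and run BFS from and to every vertex of $Y$. Find a vertex $w$ that maximizes $r=d(w,Y)$, run BFS from $w$, and let
\[W=\{w\}\cup\{x:d(w,x)<r\}.\]
With high probability, $|Y|=\tO(\sqrt n)$ and $Y$ contains one of the $\lceil\sqrt n\rceil$ vertices nearest from each vertex, so $|W|\le\lceil\sqrt n\rceil$. Run BFS from and to every vertex of $W$, and let $\est$ be the largest distance found. The round bound follows from Lemmas~\ref{lem:agg} and~\ref{lem:bfs}.

Let $d(u,v)=\Delta$. Going through the vertex of $Y$ nearest from $u$ gives $\Delta\le r+\est$. If $v\in W$, then $\est=\Delta$. Otherwise a shortest $w$-$v$ path contains some $x\in W$ with $d(w,x)\ge r-1$, so
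\[\Delta\le d(u,x)+d(x,v)\le\est+(\est-r+1).\]
Adding the two inequalities gives $2\Delta\le3\est+1$.
\end{proof}

\section{Large Directed Diameter}\label{sec:large}

This section proves the following proposition.

\begin{proposition}[Large diameter]\label{prop:large}
Let $h\ge1$ be an integer, and suppose $\Delta>56h$. With high probability, one can compute $\est\le\Delta$ with
\begin{enumerate}[label=(\alph*)]
\item $\est\ge2\Delta/3$, in $\tO(h+(n/h)^2+D)$ rounds;
\item $\est\ge(2\Delta-5h)/3$, in $\tO(h+(n/h)^{3/2}+(n/h)D)$ rounds;
\item $\est\ge4\Delta/7$, in $\tO(h+(n/h)^{4/3}+(n/h)D)$ rounds.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
In the three cases, take $h=\lceil n^{2/3}\rceil$, $\lceil n^{3/5}\rceil$, and $\lceil n^{4/7}\rceil$. Let $C=56$ in (a) and (c), and let $C=\max\{56,\lceil5\rho/(2\rho-3)\rceil\}$ in (b). Run Proposition~\ref{prop:small} with threshold $Ch$. Any estimate it outputs is a $3/2$-approximation. If it reports $\Delta>Ch$, run Proposition~\ref{prop:large}. In case (b), the choice of $C$ ensures $(2\Delta-5h)/3\ge\Delta/\rho$.
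\end{proof}

\subsection{Searching Among the Landmarks}

Fix a shortest path for every ordered pair of vertices. Sample each vertex into a set $S$ of \emph{landmarks} with probability $c\log n/h$, and put $N=|S|$. With high probability, $N=\tO(n/h)$ and every $h$ consecutive vertices of every fixed path include a landmark. We condition on this event. Consecutive landmarks on a fixed path are then at distance at most $h$. Taking the first and last landmarks on a fixed path of length $\Delta$, we obtain $u,v\in S$ with
\begin{equation}\label{eq:uv}
d(u,v)\ge\Delta-2h.
\end{equation}
We keep these two landmarks for the rest of the section.

The \emph{skeleton} has vertex set $S$ and an edge of weight $d(x,y)$ from $x$ to $y$ whenever $d(x,y)\le12h$. It preserves all distances between landmarks. By Lemma~\ref{lem:bfs}, every landmark can learn its incident skeleton edges in $O(N+h)$ rounds.

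\begin{proof}[Proof of Proposition~\ref{prop:large}(a)]
Broadcast the skeleton in $O(N^2+D)$ rounds and output its diameter. By~\eqref{eq:uv}, this is at least $\Delta-2h\ge2\Delta/3$.
\end{proof}

A \emph{search of size $b$} from a set $Q\subseteq S$ announces to all vertices the $b$ landmarks $x$ with the smallest $d(Q,x)$, together with these distances. Ties are broken by identifier. A search \emph{to} $Q$ is defined symmetrically. A search of size $N$ is \emph{full}.

\begin{lemma}[Simultaneous searches]\label{lem:search}
Any $m$ searches of size $b$ take $O(b(m+D))$ rounds in total.
\end{lemma}

\begin{proof}
Run Dijkstra's algorithm on the skeleton for all the searches in lockstep. In each step, each landmark computes its tentative distance in every search in which it is not yet settled. For this it needs only its own skeleton edges and the distances already announced. Lemma~\ref{lem:agg} then finds the next landmark of all $m$ searches in $O(m+D)$ rounds.
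\end{proof}

Let $\beta\in[N]$ be a parameter. Sample each landmark into $Y$ with probability $c\log n/\beta$, and broadcast $Y$. With high probability, $|Y|=\tO(N/\beta)$, and $Y$ contains one of the $\beta$ nearest landmarks of each landmark in each direction. Define
\[r=\max_{x\in S}\ \max\{d(x,Y),\,d(Y,x)\}.\]

\begin{lemma}[Bounding the distance to the sample]\label{lem:cover}
With high probability, in $O(N(\beta+D))$ rounds one can compute a number $\est\le\Delta$ such that
\begin{equation}\label{eq:r}
r\le2\est-\Delta+3h.
\end{equation}
\end{lemma}

\begin{proof}
Full searches from and to the set $Y$ reveal $r$ and a landmark $w$ that attains it. After reversing all edges if necessary, we may assume $r=d(w,Y)$. A full search from $w$ identifies
\[W=\{w\}\cup\{x\in S:d(w,x)<r\},\]
which has at most $\beta$ elements. Run full searches from and to each element of $W$, and let $\est$ be the largest distance found. Note that $r\le\est$.

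Let $x$ be the last element of $W$ on the fixed $w$-$v$ path. If $x=v$, then $d(u,v)\le\est\le2\est-r$. Otherwise the next landmark on the path is at distance at least $r$ from $w$. Hence $d(w,x)\ge r-h$, and
\[d(u,v)\le d(u,x)+d(x,v)\le\est+(\est-r+h).\]
In both cases, \eqref{eq:uv} gives~\eqref{eq:r}.
\end{proof}

Inequality~\eqref{eq:r} remains true when $\est$ is increased. Both remaining algorithms start with Lemma~\ref{lem:cover} and then raise $\est$ to the largest lower bound on $\Delta$ that they find.

\begin{proof}[Proof of Proposition~\ref{prop:large}(b)]
Take $\beta=\lceil\sqrt N\rceil$, and also run a full search from each element of $Y$. All the searches take $\tO(N^{3/2}+ND)$ rounds. Going from $u$ to $v$ through $Y$ gives $\Delta-2h\le r+\est$. Together with~\eqref{eq:r}, this yields $2\Delta\le3\est+5h$.
\end{proof}

\subsection{Meeting in the Middle}

We now take $\beta=\lceil N^{1/3}\rceil$ and follow the outline of~\cite{ADLV23}. Sample each landmark into a second set $Z$ with probability $c\beta\log n/N$, so that $|Z|=\tO(\beta)$ with high probability. Broadcast $Z$, and run full searches from and to each of its elements. For $y,y'\in Y$, define
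\[\ell(y,y')=\min\{\,d(y,y'),\ d(y,Z)+d(Z,y')+10h\,\}.\]
Each of these numbers is a lower bound on $\Delta$.

\begin{lemma}[Truncated distances]\label{lem:meet}
With high probability, all vertices can learn $\ell(y,y')$ for all $y,y'\in Y$ in $\tO(N^{4/3}+ND)$ rounds.
\end{lemma}

\begin{proof}
For $y\in Y$, let
\begin{align*}
\Out(y)&=\{y\}\cup\{x\in S:d(y,x)<d(y,Z)\},\\
\In(y)&=\{y\}\cup\{x\in S:d(x,y)<d(Z,y)\}.
\end{align*}
With high probability, each of these sets has at most $\lceil N/\beta\rceil$ elements. So $2|Y|$ searches of that size announce all the sets and their distances, in $\tO(N^{4/3}+N^{2/3}D)$ rounds.

Let $f(y,y')$ be the minimum of $d(y,x)+d(x,x')+d(x',y')$ over all $x\in\Out(y)$ and $x'\in\In(y')$ with $d(x,x')\le12h$, or $\infty$ if there is no such pair. The case $x=x'$ is allowed. Each landmark $x$ can compute its own best candidate, so Lemma~\ref{lem:agg} yields all values of $f$ in $O(|Y|^2+D)$ rounds.

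Clearly $f(y,y')\ge d(y,y')$. It suffices to prove equality when $d(y,y')\le d(y,Z)+d(Z,y')+10h$, since then $f(y,y')$ can replace $d(y,y')$ in the definition of $\ell$. On the fixed $y$-$y'$ path, let $x$ be the last element of $\Out(y)$, and let $x'$ be the first element of $\In(y')$ that does not precede $x$. If $x=x'$, we are done. Otherwise the landmark after $x$ lies outside $\Out(y)$, and the landmark before $x'$ lies outside $\In(y')$. Hence
\[d(y,x)\ge d(y,Z)-h\qquad\text{and}\qquad d(x',y')\ge d(Z,y')-h.\]
It follows that $d(x,x')\le12h$, so $f(y,y')=d(y,y')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}(c)]
Let $\est$ be the maximum of the estimate of Lemma~\ref{lem:cover}, the distances found by the searches from and to the elements of $Z$, and the numbers $\ell(y,y')$. The round bound follows from Lemmas~\ref{lem:search}, \ref{lem:cover}, and~\ref{lem:meet}.

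Choose $y,y'\in Y$ with $d(u,y)\le r$ and $d(y',v)\le r$. If $\ell(y,y')=d(y,y')$, then~\eqref{eq:uv} and~\eqref{eq:r} give
\[\Delta\le2r+\est+2h\le5\est-2\Delta+8h.\]
Since $\Delta>56h$, we get $5\est\ge3\Delta-\Delta/7$, that is, $\est\ge4\Delta/7$.

Otherwise $\est\ge d(y,Z)+d(Z,y')+10h$. Going from $u$ to $v$ through $y$ and then $Z$ gives $d(y,Z)\ge\Delta-2h-r-\est$. The same bound holds for $d(Z,y')$. Using~\eqref{eq:r} again,
\[\est\ge2\Delta-2r-2\est+6h\ge4\Delta-6\est.\qedhere\]
\end{proof}

\section{Lower Bounds}\label{sec:LB}

This section proves Theorem~\ref{thm:LB}.

\paragraph{Technical framework.}
We reduce from two-party communication, using the moving-cut argument of~\cite{DHK12}. Each construction gives one graph size for every large integer $q$. The sizes in between are obtained by attaching leaves to one vertex, with edges in both directions. This increases $\Delta$ and $D$ by at most $2$, which affects none of the arguments.

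\paragraph{Roadmap.}
Section~\ref{sec:sim} gives the simulation lemma, and Section~\ref{sec:32} treats ratio $3/2$. Section~\ref{sec:scheme} defines a combinatorial object that we call a scheme. Sections~\ref{sec:H} and~\ref{sec:G} turn any scheme into a lower bound. Section~\ref{sec:two} constructs the two schemes that we need.

\subsection{Communication Complexity and the Simulation Lemma}\label{sec:sim}

In the \emph{Tribes} problem with index set $I$ and width $q$, Alice holds sets $X_i\subseteq[q]$ and Bob holds sets $Y_i\subseteq[q]$, for $i\in I$. We call $i$ a \emph{test}. It \emph{passes} if $X_i\cap Y_i\ne\emptyset$, and it \emph{fails} otherwise. The players must decide whether all tests pass. With a single test, this is the complement of set disjointness. Tribes was previously used for $\CONGEST$ lower bounds in~\cite{ACD20}.

\begin{lemma}[Jayram, Kumar, and Sivakumar~\cite{JKS03}; see also~\cite{JKR09}]\label{lem:tribes}
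Every public-coin protocol for Tribes with error at most $1/3$ uses $\Omega(q|I|)$ bits.
\end{lemma}

Consider a family of graphs on a fixed set of $n$ vertices, indexed by the inputs of Alice and Bob. Suppose each vertex has a \emph{position} in $\{0,\dots,L\}$, where $L\ge2$. An edge is \emph{far} if the positions of its endpoints differ by at least $2$. We call the family \emph{$L$-stretched} if the following hold.
\begin{itemize}
\item Alice's input determines some edges between vertices at position $0$. Bob's input determines some edges between vertices at position $L$. All other edges are fixed.
\item For every $p$, only $O(\log n)$ far edges join a position at most $p$ to a position above $p$.
\end{itemize}

\begin{lemma}[Simulation lemma, after~\cite{DHK12}]\label{lem:sim}
If an algorithm runs in $T\le L/2$ rounds on an $L$-stretched family, then Alice can learn the output of the vertices at position $0$ by a public-coin protocol with $O(T\log^2n)$ bits.
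\end{lemma}

\begin{proof}
We maintain the following invariant. After $j$ rounds, Alice knows the states of all vertices at positions at most $L-1-j$, and Bob knows the states of all vertices at positions at least $j+1$. This holds for $j=0$.

To simulate round $j+1\le T$, Alice needs the messages sent from positions at least $L-j$ to positions at most $L-2-j$. They travel on $O(\log n)$ far edges. Bob knows the states of their senders, because $L-j\ge j+1$, so he can supply them with $O(\log^2n)$ bits. Alice helps Bob in the same way. After $T$ rounds, she still knows the states at position $0$.
\end{proof}

An \emph{overlay tree} is a balanced binary tree with one leaf for each position in an interval, in left-to-right order. Each inner vertex takes the position of its leftmost leaf. For every $p$, at most one tree edge at each depth joins a position at most $p$ to a position above $p$. In our constructions, all far edges belong to at most two overlay trees, so the second condition above always holds.

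\subsection{Lower Bound for Ratio \texorpdfstring{$3/2$}{3/2}}\label{sec:32}

As in~\cite{CCD25}, we place $q^2$ bits behind $O(q)$ long paths. Alice and Bob hold sets $X,Y\subseteq[q]^2$. Let $L=2q^2$, and let $\delta=\Theta(\log q)$ be an integer chosen below.

\paragraph{Construction.}
A \emph{spider} consists of a center and four paths of length $L/2$ that start at the center, with every edge present in both directions. The center has position $L/2$. Two of the paths run down to position $0$, and the other two run up to position $L$. Within a spider, any two tips are at distance $L$, and any two vertices are at distance at most $L$. Below, $\sigma$ ranges over $\{0,L\}$, and a tip with superscript $\sigma$ has position $\sigma$.
\begin{enumerate}
\item For each $a\in\{0,\dots,q\}$, create a spider $U_a$ with tips $u_a^\sigma$ and $p_a^\sigma$. For each $b\in\{0,\dots,q\}$, create a spider $V_b$ with tips $w_b^\sigma$ and $v_b^\sigma$.
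\item For all $a,b,\sigma$, create a directed path of length $\delta$ from $p_a^\sigma$ to $w_b^\sigma$, entirely at position $\sigma$. We call it an \emph{$(a,b)$-bridge}. Give each of its inner vertices an edge to $u_a^\sigma$ and an edge from $v_b^\sigma$.
\item Delete the first edge of the $(a,b)$-bridge at position $0$ if $(a,b)\in X$. Delete the first edge of the one at position $L$ if $(a,b)\in Y$.
\item Create an overlay tree $T^-$ on $\{0,\dots,L\}$, directed towards its root. Give each vertex of each $V_b$ an edge to the leaf at its position.
\item Create an overlay tree $T^+$ on $\{0,\dots,L\}$, directed away from its root. Give each vertex of each $U_a$ an edge from the leaf at its position.
\item Create a directed path $Q$ of length $L$, at position $0$, from the root of $T^-$ to the root of $T^+$. Give the root of $T^+$ an edge to every other vertex of $Q$.
\end{enumerate}
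The family is $L$-stretched, and $n=\Theta(qL+q^2\delta)=\Theta(q^3)$. The roots of the two trees are adjacent, and every vertex is within two undirected steps of a tree, so $D=O(\log n)$. Bridges with $a=0$ or $b=0$ are always intact, so the graph is strongly connected.

\begin{lemma}[Disjoint inputs]\label{lem:32no}
If $X\cap Y=\emptyset$, then $\Delta\le2L+\delta+c_0\log L$ for an absolute constant $c_0$.
\end{lemma}

\begin{proof}
For every vertex $x$, there is an $a$ such that $x$ reaches both $p_a^0$ and $p_a^L$ in $L+O(\log L)$ steps. Indeed, if $x$ lies in a spider $U_a$, inside a bridge, or in $T^+$, then it enters some $U_a$ in $O(\log L)$ steps. Any other vertex reaches the root of $T^+$ in $L+O(\log L)$ steps, and can then descend to either tip.

Similarly, for every vertex $y$ there is a $b$ such that both $w_b^0$ and $w_b^L$ reach $y$ in $L+O(\log L)$ steps. If $y$ lies in a spider $V_b$, inside a bridge, or in $T^-$, we walk within a suitable $V_b$ and take $O(\log L)$ further steps. Otherwise we go directly into $T^-$ and continue along $Q$ and $T^+$.

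At least one of the two $(a,b)$-bridges is intact, and it joins these two walks.
\end{proof}

\begin{lemma}[Intersecting inputs]\label{lem:32yes}
If $(a,b)\in X\cap Y$, then $d(u_a^0,v_b^0)\ge3L+2\delta$.
\end{lemma}

\begin{proof}
For a vertex $x$ of a spider, let $g(x)\in[0,L]$ be its distance within that spider to the nearest tip named $p$ or $w$. Define $\phi$ by the following table, in which $a'\ne a$, $b'\ne b$, and $j$ is the number of steps from the start of the bridge or of $Q$.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Location of $x$&$\phi(x)$\\\hline
$U_a$&$L-g(x)$\\
inside an $(a,b')$-bridge&$L+j$\\
$V_{b'}$&$L+\delta+g(x)$\\
$T^-$&$L+\delta$\\
$Q$&$L+\delta+j$\\
$T^+$, $U_{a'}$, or inside an $(a',b')$-bridge&$2L+\delta$\\
inside an $(a',b)$-bridge&$2L+\delta+j$\\
$V_b$&$2L+2\delta+g(x)$\\
inside an $(a,b)$-bridge&$3L+2\delta$\\\hline
\end{tabular}
\end{center}
Along the edges of the spiders, the bridges, and $Q$, the function $\phi$ increases by at most $1$. Here we use that the first edges of both $(a,b)$-bridges are missing. It does not increase along any other edge: these are the edges from bridges to $u$-tips, the edges from $v$-tips to bridges, the edges of steps 4 and 5, and the edges from the root of $T^+$ back to $Q$. The claim follows from $\phi(u_a^0)=0$ and $\phi(v_b^0)=3L+2\delta$.
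\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}(a)]
Take $\delta=\lceil3c_0\log L\rceil+10$. A $3/2$-approximation is at most $2L+\delta+c_0\log L$ on disjoint inputs. On intersecting inputs it is at least $2L+4\delta/3-1$, which is larger. It therefore decides set disjointness on $q^2$ elements. By Lemmas~\ref{lem:tribes} and~\ref{lem:sim}, the number of rounds is $\Omega(\min\{L,q^2/\log^2n\})=\Omega(n^{2/3}/\log^2n)$.
\end{proof}

\subsection{Schemes}\label{sec:scheme}

Fix integers $K>\gamma>k\ge1$. In units of $L$, the diameter will be about $K$ if all tests pass, and at least $K+\gamma$ otherwise. Put
\[\tau_0=0,\qquad\tau_1=k,\qquad\tau_2=\gamma.\]
Let $I$ be a set of tests. Let $\Ac_0,\Ac_1,\Ac_2$ be partitions of $I$, each refining the next, with $\Ac_2=\{I\}$. Let $\Bc_0,\Bc_1,\Bc_2$ be a second such sequence. We call the subscript the \emph{level}, and we write $A_\lambda(i)$ and $B_\lambda(i)$ for the classes of level $\lambda$ that contain $i$. For an integer $\alpha\ge0$, put $\Ac(\alpha)=\Ac_\lambda$ and $\Bc(\alpha)=\Bc_\lambda$, where $\lambda$ is the largest level with $\tau_\lambda\le\alpha$.

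A pair of levels $(\lambda,\mu)$ is \emph{critical} if $\tau_\lambda+\tau_\mu<\gamma$. A \emph{rectangle} in $\Ac_\lambda\times\Bc_\mu$ is a product of a subset of $\Ac_\lambda$ and a subset of $\Bc_\mu$.

\begin{definition}[Scheme]\label{def:scheme}
These data form a \emph{scheme} of width $q$ and size $N$ if the following hold.
\begin{description}
\item[(S1) Few classes.] $|I|\le N$, and $|\Ac(j)|\cdot|\Bc(K-1-j)|\le N$ for $0\le j<K$.
\item[(S2) Disjoint pairs.] For each critical $(\lambda,\mu)$, the set $\{(A,B)\in\Ac_\lambda\times\Bc_\mu:A\cap B=\emptyset\}$ either has at most $N$ elements or is a union of $O(\log N)$ rectangles.
\item[(S3) Sharing.] For each critical $(\lambda,\mu)$, there are an integer $j^*\in[K-2]$ and a partition of $I$ into at most $N/q$ \emph{groups} with two properties. First, each group lies in one class of $\Ac(\tau_\lambda+j^*)$ and in one class of $\Bc(\tau_\mu+K-1-j^*)$. Second, for $i,i'$ in the same group,
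\[A_\lambda(i)\cap B_\mu(i')=\begin{cases}\{i\}&\text{if }i=i',\\\emptyset&\text{otherwise.}\end{cases}\]
\end{description}
\end{definition}

The next two subsections prove the following proposition.

\begin{proposition}[From schemes to lower bounds]\label{prop:scheme}
Let $K,\gamma,k$ and $\rho<(K+\gamma)/(K+5)$ be constants. Suppose that there is a scheme with these parameters, of sufficiently large width $q$ and size $N$, and put $L=q|I|$. Then computing a $\rho$-approximation requires $\Omega(L/\log^2n)$ rounds on a family of strongly connected graphs with $n=O(NL\log N)$ and $D=O(\log n)$.
\end{proposition}

\subsection{The Auxiliary Graph \texorpdfstring{$H$}{H}}\label{sec:H}

Given a scheme and an instance of Tribes, we first build a directed graph $H$ with edge lengths $0$ and $1$.

\paragraph{Ports and routes.}
Create a \emph{source port} $s_\lambda(A)$ for each level $\lambda$ and each $A\in\Ac_\lambda$. Create a \emph{target port} $t_\mu(B)$ for each level $\mu$ and each $B\in\Bc_\mu$.

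A \emph{route} of type $(\lambda,\mu)$ is an acyclic graph that leads from some source ports of level $\lambda$ to some target ports of level $\mu$. Its other vertices are \emph{inner} vertices and belong to no other route. Each vertex has a \emph{depth}, which is $0$ for source ports, $K$ for target ports, and in $[K-1]$ for inner vertices. Along an edge, the depth increases by the length of the edge. A vertex $x$ at depth $j$ has two labels,
\[A(x)\in\Ac(\tau_\lambda+j)\qquad\text{and}\qquad B(x)\in\Bc(\tau_\mu+K-j).\]
The labels of $s_\lambda(A)$ are $(A,I)$, and those of $t_\mu(B)$ are $(I,B)$. Every edge $(x,y)$ of a route satisfies
\begin{equation}\label{eq:mono}
A(x)\subseteq A(y)\qquad\text{and}\qquad B(x)\supseteq B(y).
\end{equation}
We use two kinds of routes.

\paragraph{Rectangle routes.}
Let $\mathcal P\times\mathcal Q$ be a nonempty rectangle in $\Ac_\lambda\times\Bc_\mu$. At depth $j$, its route has a vertex for each pair of labels $(A,B)$ such that $A$ contains a member of $\mathcal P$ and $B$ contains a member of $\mathcal Q$. Vertices at consecutive depths are joined whenever~\eqref{eq:mono} holds.

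This route connects exactly the pairs of ports in the rectangle. An edge $(x,y)$ between two given depths is determined by $A(x)$ and $B(y)$, so by (S1) the route has at most $KN$ edges. If the rectangle is a single pair, the route is a path with $K$ edges.

\paragraph{Test routes.}
Let $J$ be a group for a critical pair $(\lambda,\mu)$, with $j^*$ as in (S3). Its route consists of the following.
\begin{itemize}
\item For each $i\in J$, a path of $j^*$ unit edges from $s_\lambda(A_\lambda(i))$ to a new vertex $x_i$, and a path of $K-1-j^*$ unit edges from a new vertex $y_i$ to $t_\mu(B_\mu(i))$.
\item For each $m\in[q]$, a unit edge $(z_m,z'_m)$ between new vertices at depths $j^*$ and $j^*+1$.
\item The \emph{input edges}, which have length $0$: $(x_i,z_m)$ for $m\in X_i$, and $(z'_m,y_i)$ for $m\in Y_i$.
\end{itemize}
The vertices on the two paths of $i$ are labeled with the classes that contain $i$. The vertices $z_m$ and $z'_m$ are labeled with the classes that contain $J$, which exist by (S3). The two ends of an input edge then have the same labels, so~\eqref{eq:mono} holds.

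\paragraph{Construction of $H$.}
\begin{enumerate}
\item For each noncritical $(\lambda,\mu)$, add the route of the rectangle $\Ac_\lambda\times\Bc_\mu$.
\item For each critical $(\lambda,\mu)$, add rectangle routes that cover exactly the disjoint pairs in (S2). Use either $O(\log N)$ rectangles or at most $N$ single pairs. Also add the test route of each group.
\item For a vertex $x$, let $s(x)$ be the source port of its label $A(x)$, and let $t(x)$ be the target port of its label $B(x)$, each at the level of that label. Add an \emph{exit edge} $(x,s(x))$ unless $x$ is a source port. Add an \emph{entry edge} $(t(x),x)$ unless $x$ is a target port.
\item Add a \emph{restart edge} from $s_2(I)$ to every other source port.
\end{enumerate}
Exit, entry, and restart edges have length $0$. Each critical pair has at most $N/q$ groups, and hence at most $N$ edges $(z_m,z'_m)$. So $H$ has $O(KN\log N)$ vertices, and it has $O(KN\log N)$ edges apart from the input edges.

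\begin{lemma}[Connections between ports]\label{lem:ports}
If all tests pass, then every source port is connected to every target port within some route. If test $i$ fails and $(\lambda,\mu)$ is critical, then no route connects $s_\lambda(A_\lambda(i))$ to $t_\mu(B_\mu(i))$.
\end{lemma}

\begin{proof}
Consider $s_\lambda(A)$ and $t_\mu(B)$. A rectangle route connects them if and only if $(\lambda,\mu)$ is noncritical or $A\cap B=\emptyset$. So suppose that $(\lambda,\mu)$ is critical and $i\in A\cap B$. If $i$ passes, the route of its group connects the two ports.

Conversely, suppose that a test route connects them through $x_{i'}$, $z_m$, $z'_m$, and $y_{i''}$. Then $i\in A\cap B=A_\lambda(i')\cap B_\mu(i'')$. By (S3), $i'=i''=i$. Hence $m\in X_i\cap Y_i$, and $i$ passes.
\end{proof}

\begin{lemma}[A failed test forces a long distance]\label{lem:gap}
If test $i$ fails, then every path in $H$ from $u_i=s_0(A_0(i))$ to $v_i=t_0(B_0(i))$ has length at least $K+\gamma$.
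\end{lemma}

\begin{proof}
Suppose that some path is shorter. Let $t=t_\mu(B)$ be its first target port, and let $s=s_\lambda(A)$ be its last source port before $t$. The part from $s$ to $t$ lies within one route and has length $K$. So the length $\ell_1$ of the prefix from $u_i$ to $s$ and the length $\ell_2$ of the suffix from $t$ to $v_i$ satisfy $\ell_1+\ell_2<\gamma$.

The prefix contains no target port. Define the \emph{age} of a source port of level $\lambda'$ to be $\tau_{\lambda'}$. Define the age of an inner vertex at depth $j$ in a route of type $(\lambda',\mu')$ to be $\tau_{\lambda'}+j$. We claim that each vertex $x$ of the prefix has $i\in A(x)$, and that its age is at most the length traveled so far. This holds at $u_i$. Along a route edge, the label can only grow, by~\eqref{eq:mono}, and the age increases by the length of the edge. An exit edge keeps the label and does not increase the age. A restart edge cannot occur, because its tail has age $\gamma>\ell_1$. This proves the claim. In particular, $A=A_\lambda(i)$ and $\tau_\lambda\le\ell_1$.

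The suffix contains no source port, since getting from a source port to a target port takes length at least $K>\ell_2$. It therefore consists of route edges and entry edges. We apply the same induction backwards from $v_i$, with the labels $B(x)$ and with $\tau_{\mu'}+K-j$ in place of the age. This gives $B=B_\mu(i)$ and $\tau_\mu\le\ell_2$.

Thus $(\lambda,\mu)$ is critical, and the part from $s$ to $t$ contradicts Lemma~\ref{lem:ports}.
\end{proof}

\subsection{From \texorpdfstring{$H$}{H} to a Network}\label{sec:G}

We now turn $H$ into an unweighted graph $G$. We cannot connect an overlay tree directly to the routes, because this would create short directed paths. We connect it to parallel paths that lead only to source ports.

\begin{enumerate}
\item Keep the vertices and the input edges of $H$. In each test route, the vertices $z'_m$ and $y_i$ get position $L$. All other vertices of $H$ get position $0$.
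\item Discard the restart edges. Replace each exit edge, entry edge, and unit route edge $e=(x,y)$ by a directed path of length $L$ from $x$ to $y$, which we call a \emph{long path}. At least one endpoint has position $0$. Number the inner vertices $e_1,\dots,e_{L-1}$ starting from such an endpoint. Give $e_j$ position $j$ if the other endpoint has position $L$, and position $0$ otherwise.
\item For each such $e=(x,y)$, create \emph{shadow vertices} $e'_1,\dots,e'_{L-1}$ at the same positions. Add the edges $(e_j,e'_j)$ and $(e'_j,e'_{j-1})$ for $j\in[L-1]$, where $e'_0$ denotes the source port $s(x)$.
\item Create an overlay tree on $\{0,\dots,L-1\}$ whose root is $s_2(I)$, directed away from the root. Give each leaf an edge to every shadow vertex at its position.
\end{enumerate}
Every leaf has an outgoing edge, because the long path of $(z_m,z'_m)$ passes through all positions in $[L-1]$, and long paths between ports lie at position $0$.

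The family is $L$-stretched, and $n=O(NL\log N)$. Every vertex is within three undirected steps of the overlay tree, so $D=O(\log n)$.

\begin{lemma}[Diameter of $G$]\label{lem:G}
The graph $G$ is strongly connected. If all tests pass, then $\Delta\le(K+5)L$. If some test fails, then $\Delta\ge(K+\gamma)L$.
\end{lemma}

\begin{proof}
Every vertex reaches a source port within $2L$ steps. A vertex of $H$ uses its exit edge if needed, an inner vertex of a long path moves to its shadow, and a shadow vertex follows the shadow edges. A tree vertex first descends to a shadow vertex.

Every vertex is also reached from a target port within $2L$ steps. Each vertex of $H$ is reached within $L$ steps, using its entry edge if needed, and every other vertex is reached from a vertex of $H$ within $L$ steps.

Pairs of levels that include level $2$ are noncritical. So every source port reaches $t_2(I)$, which reaches $s_2(I)$, which reaches every target port. Hence $G$ is strongly connected. If all tests pass, Lemma~\ref{lem:ports} gives a path of length at most $KL+2$ from any source port to any target port. Then $\Delta\le(K+4)L+2\le(K+5)L$.

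Suppose that test $i$ fails. Take a path in $G$ from $u_i$ to $v_i$, and split it at the vertices of $H$. Each piece is of one of three kinds.
\begin{itemize}
\item It is an input edge or an entire long path, and so corresponds to an edge of $H$.
\item It starts at a vertex $x$, follows part of a long path, and moves to the shadow. It then ends at $s(x)$, and so corresponds to the exit edge of $x$, or to staying in place if $x=s(x)$.
\item It starts at $s_2(I)$ and descends the overlay tree. It then ends at a source port, and so corresponds to a restart edge or to staying in place.
\end{itemize}
We obtain a walk in $H$ from $u_i$ to $v_i$ in which each unit edge comes from an entire long path. By Lemma~\ref{lem:gap}, there are at least $K+\gamma$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
For large $q$, we have $(K+\gamma)L/\rho-1>(K+5)L$. By Lemma~\ref{lem:G}, a $\rho$-approximation then decides Tribes. By Lemmas~\ref{lem:tribes} and~\ref{lem:sim}, an algorithm with $T$ rounds has either $T>L/2$ or $T\log^2n=\Omega(q|I|)=\Omega(L)$.
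\end{proof}

\subsection{Lower Bounds for Ratios Below \texorpdfstring{$7/4$}{7/4} and Below \texorpdfstring{$2$}{2}}\label{sec:two}

Both schemes use the following classical graphs. We view a set $R$ of pairs as a bipartite graph. A subset $M\subseteq R$ is an \emph{induced matching} if $(a,b')\notin R$ for all distinct $(a,b),(a',b')\in M$.

\begin{lemma}[Behrend~\cite{Beh46}; Ruzsa and Szemer\'edi~\cite{RS78}]\label{lem:RS}
For every $q$, there is a set $R\subseteq[3q]^2$ of size $q^{2-o(1)}$ that can be partitioned into $q$ induced matchings.
\end{lemma}

\begin{proof}
By~\cite{Beh46}, there is a set $\Sigma\subseteq[q]$ of size $q^{1-o(1)}$ with no nontrivial three-term arithmetic progression. Let $R$ be the union of the disjoint sets $M_x=\{(x+\sigma,x+2\sigma):\sigma\in\Sigma\}$ for $x\in[q]$. If $\sigma,\sigma'\in\Sigma$ and $(x+\sigma,x+2\sigma')\in R$, then the difference $2\sigma'-\sigma$ of the coordinates lies in $\Sigma$. This forces $\sigma=\sigma'$.
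\end{proof}

For (S2), we also use the observation behind the bit gadget of~\cite{ACK16}. Suppose each class is given a name of $O(\log q)$ bits. Then the pairs $(A,B)$ with different names form a union of $O(\log q)$ rectangles, two for each bit position.

\begin{lemma}[First scheme]\label{lem:first}
For every $k\ge2$ and every $q$, there is a scheme with $K=4k$ and $\gamma=3k-1$, of width $q$ and size $N=9q^2$, with $|I|=q^{2-o(1)}$.
\end{lemma}

\begin{proof}
Let $I=R$. Both $\Ac_0$ and $\Bc_0$ consist of singletons. The classes of $\Ac_1$ are the \emph{rows}, that is, the sets of tests with the same first coordinate. The classes of $\Bc_1$ are the \emph{columns}, defined by the second coordinate. The critical pairs are the four pairs with $\lambda,\mu\in\{0,1\}$.

\emph{(S1).} If one of $j$ and $K-1-j$ is less than $k$, the other exceeds $\gamma$, and the product is $|I|$. Otherwise both partitions have at most $3q$ classes.

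\emph{(S2).} For $(0,0)$, $(0,1)$, and $(1,0)$, two classes are disjoint exactly when their tests, their columns, or their rows differ, respectively. For $(1,1)$, there are at most $N$ pairs.

\emph{(S3).} We use the following groups. In each case there are at most $3q\le N/q$ of them.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
$(\lambda,\mu)$&Groups&$j^*$&$\Ac(\tau_\lambda+j^*)$&$\Bc(\tau_\mu+K-1-j^*)$\\\hline
$(0,0)$, $(0,1)$&rows&$k$&rows&$\{I\}$\\
$(1,0)$&columns&$3k-1$&$\{I\}$&columns\\
$(1,1)$&induced matchings&$2k-1$&$\{I\}$&$\{I\}$\\\hline
\end{tabular}
\end{center}
The first property of (S3) can be read from the table. In the first two lines, the second property holds because a row and a column share at most one test. In the last line, the row of $(a,b)$ meets the column of $(a',b')$ only if $(a,b')\in R$. Within an induced matching, this forces the two tests to be equal.
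\end{proof}

For $\gamma$ close to $K$, we choose $\tau_1=\gamma/2$, so that $(1,1)$ is no longer critical. The price is a third coordinate.

\begin{lemma}[Second scheme]\label{lem:second}
For every $k\ge1$ and every $q$, there is a scheme with $K=2k+1$ and $\gamma=2k$, of width $q$ and size $N=27q^3$, with $|I|=q^{3-o(1)}$.
\end{lemma}

\begin{proof}
Let
\[I=\{(a,z,b):(z,a)\in R\text{ and }(z,b)\in R\}.\]
By the Cauchy--Schwarz inequality, $|I|\ge|R|^2/(3q)=q^{3-o(1)}$. The partitions $\Ac_0$, $\Ac_1$, $\Bc_0$, and $\Bc_1$ classify the tests by $(a,z)$, by $a$, by $(z,b)$, and by $b$, respectively. The critical pairs are $(0,0)$, $(0,1)$, and $(1,0)$.

\emph{(S1).} One of $j$ and $2k-j$ is at least $k$, so the product is at most $3q\cdot(3q)^2=N$.

\emph{(S2).} For $(0,0)$, the classes $(a,z)$ and $(z',b)$ are disjoint exactly when $z\ne z'$. For $(0,1)$ and $(1,0)$, there are at most $N$ pairs.

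\emph{(S3).} We always take $j^*=k$, and there will be at most $9q^2\le N/q$ groups.

For $(0,0)$, group the tests by $(a,b)$. Each group lies in one class of $\Ac(k)=\Ac_1$ and in one class of $\Bc(k)=\Bc_1$. The classes $(a,z)$ and $(z',b)$ share exactly the test $(a,z,b)$ if $z=z'$, and share nothing otherwise.

For $(0,1)$, group the tests by $a$ and by the induced matching that contains $(z,b)$. Each group lies in one class of $\Ac(k)=\Ac_1$, and $\Bc(2k)=\{I\}$. Let $i=(a,z,b)$ and $i'=(a,z',b')$ be in the same group. The only possible element of $A_0(i)\cap B_1(i')$ is $(a,z,b')$. This is a test if and only if $(z,b')\in R$. Since the matching is induced, that happens exactly when $i=i'$.

The case $(1,0)$ is symmetric, with the roles of $a$ and $b$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}(b,c)]
If $\rho<7/4$, choose a constant $k\ge2$ with $\rho<(7k-1)/(4k+5)$, and apply Proposition~\ref{prop:scheme} to Lemma~\ref{lem:first}. The lower bound is $q^{3-o(1)}$ rounds on $n=q^{5\pm o(1)}$ vertices, which is $n^{3/5-o(1)}$.

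If $\rho<2$, choose a constant $k$ with $\rho<(4k+1)/(2k+6)$, and apply Proposition~\ref{prop:scheme} to Lemma~\ref{lem:second}. The lower bound is $q^{4-o(1)}$ rounds on $n=q^{7\pm o(1)}$ vertices, which is $n^{4/7-o(1)}$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

On networks of small diameter, the exponent of directed diameter approximation takes exactly five values, three of them strictly between $1/2$ and $1$. We leave the following questions open.

\begin{description}
\item[Networks of large diameter:] What is the right dependence on $D$ for ratios above $3/2$? Our algorithms spend $\Theta(D)$ rounds on every step of Dijkstra's algorithm, and hopsets may reduce this cost.
\item[Subpolynomial factors:] The $n^{o(1)}$ loss in Theorem~\ref{thm:LB}(b,c), beyond logarithmic factors, comes from Lemma~\ref{lem:RS}. Can it be avoided, or are there algorithms that gain such a factor?
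\item[Undirected graphs:] Is the tradeoff of~\cite{CGR16,ACD20} optimal in $\CONGEST$? Our exit and entry edges rely on their directions, so the construction does not carry over directly.
\item[Deterministic algorithms:] Can the bounds of Theorem~\ref{thm:UB} be achieved without randomness?
\end{description}

\end{document}
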